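\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

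\begin{document}

\title[Higher signatures and minimizability]{Vanishing of higher signatures \\ for non-minimizable Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C12; Secondary: 57R20, 20F65}

\begin{abstract}
A foliation is called minimizable, or taut, when its leaves are minimal submanifolds for some Riemannian metric. Let $M$ be a closed manifold with a non-minimizable Riemannian foliation, and suppose that the foliation is developable or that $M$ is aspherical. We prove that the $L^{2}$-Betti numbers of $M$ vanish, and so do all higher signatures of $M$ which come from virtually nilpotent or virtually compact special groups. Consequently every Riemannian foliation on a closed aspherical manifold with virtually compact special fundamental group is minimizable, in any dimension and codimension and for any structural Lie algebra. For these fundamental groups, positive simplicial volume forces minimizability also on manifolds which are not aspherical, provided that the foliation is developable or transversely parallelizable.
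\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Minimizability and the topology of the ambient manifold}
Let $\F$ be a Riemannian foliation on a closed manifold $M$. Several theorems relate the minimizability of $\F$ to algebraic topology.
\begin{itemize}
\item In the oriented case, Masa \cite{Masa} proved that $\F$ is minimizable exactly when its basic cohomology is nonzero in the top degree.
\item \'{A}lvarez L\'{o}pez \cite{AL1} found a single obstruction $\xi(\F) \in H^{1}(M;\R)$, now called the \'{A}lvarez class. Thus $\F$ is minimizable if $b_{1}(M)=0$. The simply connected case is due to Ghys \cite{Ghys}.
\item Nozawa \cite{Noz1} proved that $\F$ is minimizable if it is developable and $\pi_{1}M$ has polynomial growth.
\item Nozawa \cite{Noz2} also proved that $\xi(\F)$ is continuous in smooth families. He deduced that minimizability is a deformation invariant when $\pi_{1}M$ is polycyclic.
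\end{itemize}
The topological hypotheses in this list require $\pi_{1}M$ to be small in some sense. They do not apply, for instance, to a hyperbolic manifold with positive first Betti number. In this paper we find obstructions to $\xi(\F) \neq 0$ in all degrees, up to the dimension of $M$. They give criteria for minimizability on manifolds with large fundamental groups.

\subsection*{A vanishing theorem}
Let $\tF$ be the lift of $\F$ to the universal cover $\tM$, and let $L(M)$ be the total Hirzebruch class. A group is \emph{virtually compact special} if a subgroup of finite index is the fundamental group of a compact special cube complex in the sense of Haglund and Wise \cite{HW}.

\begin{theorem}\label{Theorem : Main}
Let $M$ be a closed manifold with a Riemannian foliation $\F$ which is not minimizable. Assume that the leaves of $\tF$ are closed, or that $M$ is aspherical.
\begin{enumerate}
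\item[(i)] All $L^{2}$-Betti numbers of $\tM$ vanish.
\item[(ii)] Suppose that $M$ is oriented. Let $G$ be a virtually nilpotent group or a virtually compact special group. Then
\begin{equation}\label{Equation : Higher signature}
\langle L(M) \cup u^{*}c, [M] \rangle = 0
\end{equation}
for every continuous map $u \colon M \to BG$ and every $c \in H^{*}(G;\Q)$. In particular $u_{*}[M]=0$ in $H_{*}(G;\Q)$.
\end{enumerate}
\end{theorem}

The leaves of $\tF$ are closed for every developable foliation, and so for every Lie foliation.

Let us explain why (ii) needs more than the nonvanishing of a class of degree one. For a Lie foliation modelled on a non-unimodular group, $\xi(\F)$ is represented by a closed form without zeros. Then $M$ fibers over the circle, and (i) follows from L\"{u}ck's theorem on mapping tori \cite{Luck}. But a fibration over a circle or a torus does not imply \eqref{Equation : Higher signature}, as the torus itself shows. The leaves are arbitrary, so no torus action on $M$ is available either. Moreover (ii) is false for polycyclic groups (Section~\ref{Section : Examples}), so the proof has to distinguish polynomial growth from exponential growth.

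The proof compares two rates. The \'{A}lvarez class is the modular character of a group $H$ of transverse isometries. We choose a random net in $H$ and translate it on the right by a distance of order $t$. Since $H$ is not unimodular, this divides the density of the net by $e^{\kappa t}$ for some $\kappa>0$. In Section~\ref{Section : Thin} we deduce that the identity of the chain complex of $\tM$ is homotopic to a map of rank $O(e^{-\kappa t})$, through a homotopy which moves chains by $O(t)$. In Section~\ref{Section : Vanishing} we show that a higher signature of a nilpotent group is at most this rank times a polynomial in $t$. Section~\ref{Section : Special} reduces special groups to nilpotent groups.

Several tools come from other settings. Small models of chain complexes with quantitative control are the subject of \cite{ABFG} and, over crossed product rings, of \cite{LLMSU}. The vanishing of $L^{2}$-invariants by rescaling a measure goes back to Gaboriau \cite{Gaboriau}, and point processes on groups are used for related purposes in \cite{AM}. The computation of a signature on a hypersurface with a flat Hermitian bundle is Gromov's version \cite{Gromov2} of Novikov's torus trick.

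\subsection*{Manifolds on which Riemannian foliations are minimizable}
For aspherical manifolds we obtain a criterion with no hypothesis on the foliation.

\begin{corollary}\label{Corollary : Aspherical}
Let $M$ be a closed aspherical manifold. Every Riemannian foliation on $M$ is minimizable in each of the following cases:
\begin{enumerate}
\item[(i)] $\pi_{1}M$ is virtually compact special.
\item[(ii)] A finite cover of $M$ has a map of nonzero degree to a nilmanifold, or to a closed aspherical manifold as in {\rm (i)}.
\item[(iii)] Some $L^{2}$-Betti number of $\tM$ is nonzero, for example $\chi(M) \neq 0$.
\end{enumerate}
\end{corollary}

\noindent Case (i) contains every closed aspherical manifold whose fundamental group is hyperbolic and cocompactly cubulated, by Agol \cite{Agol}. Concrete families are listed in Section~\ref{Section : Examples}. For general manifolds we have

\begin{corollary}\label{Corollary : Essential}
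Let $M$ be a closed oriented manifold with a map $u \colon M \to BG$ such that $u_{*}[M] \neq 0$ in $H_{*}(G;\Q)$, where $G$ is virtually nilpotent or virtually compact special. Then every Riemannian foliation on $M$ which is developable or transversely parallelizable is minimizable.
\end{corollary}

\noindent For example, the hypothesis holds if some product of $\dim M$ classes of degree one is nonzero. This is the opposite extreme to the condition $b_{1}(M)=0$.

\subsection*{Minimizability and the simplicial volume}
Carri\`{e}re \cite{Car2} showed that a closed manifold with a Riemannian flow has zero simplicial volume. This fails for minimizable foliations of higher dimension, such as a product of two hyperbolic surfaces foliated by one factor. The following question goes back, to our recollection, to Carri\`{e}re.

\begin{question}\label{Question : Volume}
Is every Riemannian foliation on a closed manifold of positive simplicial volume minimizable?
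\end{question}

By Gromov's mapping theorem \cite{Gromov1}, a closed oriented manifold of positive simplicial volume has nonzero fundamental class in $H_{*}(\pi_{1}M;\Q)$. Hence Corollaries~\ref{Corollary : Aspherical} and~\ref{Corollary : Essential}, applied to an orientable finite cover, give

\begin{corollary}
Let $M$ be a closed manifold of positive simplicial volume whose fundamental group is virtually compact special. A Riemannian foliation $\F$ on $M$ is minimizable if $M$ is aspherical, or if $\F$ is developable, or if $\F$ is transversely parallelizable.
\end{corollary}

\noindent We do not settle Question~\ref{Question : Volume} in general. Our method does not reach arbitrary fundamental groups, nor arbitrary foliations on manifolds which are not aspherical.

\section{Basic definitions}

Manifolds are smooth. They are connected unless they arise as covering spaces or inverse images. We write $\Pi=\pi_{1}M$ and fix a word length on $\Pi$. The letter $C$ denotes constants which may change from line to line but never depend on the parameter $t$.

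\subsection{Marked modules}
Let $\Pi$ act on a probability space $(\Omega,\mathbb{P})$ preserving the measure. Let $\cR$ be the crossed product ring of finite sums $\sum f_{\gamma}\gamma$, where the $f_{\gamma} \colon \Omega \to \Z$ are bounded and measurable. A \emph{marked module} is a finite direct sum $D=\bigoplus_{l} \cR 1_{A_{l}}$ with measurable sets $A_{l} \subset \Omega$. Its \emph{size} is $\sum_{l} \mathbb{P}(A_{l})$. An $\cR$-linear map between marked modules is given by a matrix over $\cR$. Its \emph{propagation} is the largest length of an element of $\Pi$ which occurs in this matrix.

For $\omega \in \Omega$, let $D_{\omega}$ be the free abelian group on the pairs $(\gamma,l)$ with $\omega \in \gamma A_{l}$. We regard $(\gamma,l)$ as located at $\gamma x_{0}$, where $x_{0} \in \tM$ is a base point. An $\cR$-linear map $D \to D'$ is then the same as a measurable $\Pi$-equivariant family of homomorphisms $D_{\omega} \to D'_{\omega}$ whose matrix entries are bounded and vanish between generators which are far apart.

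Triangulate $M$ so that $x_{0}$ lies over a vertex, and let $C_{*}(\tM)$ be the simplicial chain complex. Then $C_{*}^{\Omega}=\cR \otimes_{\Z\Pi} C_{*}(\tM)$ is a marked module whose fiber at every $\omega$ is $C_{*}(\tM)$.

\subsection{Thin manifolds}

\begin{definition}
A closed manifold $M$ is \emph{thin} if there are $C,\kappa>0$ with the following property. For every integer $t \geq 1$ there are a space $\Omega$ as above, a graded marked module $D_{*}$ of size at most $Ce^{-\kappa t}$, and $\cR$-linear maps
\[
a \colon C_{*}^{\Omega} \to D_{*}, \qquad b \colon D_{*} \to C_{*}^{\Omega}, \qquad s \colon C_{*}^{\Omega} \to C_{*+1}^{\Omega}
\]
of propagation at most $Ct$ such that
\begin{equation}\label{Equation : Thin}
\id - ba = \partial s + s \partial .
\end{equation}
\end{definition}

We call $M$ a \emph{retract} of $M'$ if there are maps $i \colon M \to M'$ and $p \colon M' \to M$ which induce isomorphisms on $\pi_{1}$ and satisfy $p \circ i \simeq \id$.

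\begin{lemma}\label{Lemma : Retract}
A retract of a thin manifold is thin. In particular, thinness does not depend on the triangulation.
\end{lemma}

\begin{proof}
Represent $i$ and $p$ by $\Z\Pi$-chain maps, and write $\id-pi=\partial k+k\partial$. Replace $a$, $b$ and $s$ by $ai$, $pb$ and $k+psi$.
\end{proof}

\section{Fundamentals of Molino theory and of signatures}\label{Section : Fundamentals}

We collect the known results which will be used. For (I) and (III) we refer to Molino \cite[Chapters 4 and 5]{Molino}; see also \cite{FGLT} for complete noncompact manifolds. Let $\F$ be a Riemannian foliation of codimension $q$ on a closed manifold $M$.

\begin{description}
\item[(I)] Molino's commuting sheaf of $\F$ lifts to a finite dimensional Lie algebra $\fg$ of transverse Killing fields on $\tM$, on which $\Pi$ acts. The commuting sheaf of $\tF$ is given by a $\Pi$-invariant abelian subalgebra $\fa \subset \fg$. The closures of the leaves of $\tF$ are the $\fa$-orbits of the leaves. We have $\fa=0$ if these leaves are closed.

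\item[(II)] The foliation $\F$ is minimizable if and only if $\xi(\F)=0$ \cite{AL1}. Up to a nonzero constant, $\xi(\F)$ is the homomorphism $\gamma \mapsto \log|\det(\gamma|_{\fg})|$ \cite{AL2}. In particular, non-minimizability passes to finite covers.

\item[(III)] Suppose that $\F$ is transversely oriented. Put $K=SO(q)$, and let $P \to \tM$ be the $K$-bundle of oriented orthonormal transverse frames. The lifted foliation of $P$ has a complete $\Pi$-invariant transverse parallelism. The elements of $\fg$ lift to $K$-invariant transverse fields which commute with the parallelism, and the lift of a nonzero element has no zero. The leaf closures in $P$ are the fibers of a fiber bundle $P \to W$, which is locally trivialized by flows of the parallelism. It is a Riemannian submersion for a complete $(\Pi \times K)$-invariant metric, and every transverse field projects to $W$. Modulo the leaves, $\fa$ spans the tangent spaces of the leaf closures in $P$, and $\fg$ spans those of the leaf closures in $P/\Pi$.

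\item[(IV)] Every module over a von Neumann algebra with a finite faithful normal trace has a dimension, which is additive on exact sequences \cite[Chapter 6]{Luck}. The rank of a matrix does not change under a trace preserving inclusion of such algebras. Let $\cN(\Pi)$ be the group von Neumann algebra. For a space $X$ with a Galois $\Pi$-cover and a flat complex vector bundle $V$, we put $H^{(2)}_{j}(X;V)=H_{j}(X;\cN(\Pi) \otimes V)$.

\item[(V)] Let $Z$ be a closed oriented manifold of even dimension, and let $V$ be a flat bundle on $Z$ with a parallel nondegenerate Hermitian form. Split $V=V^{+} \oplus V^{-}$ into positive and negative subbundles. The intersection form on the middle homology with coefficients in $V$, multiplied by $\sqrt{-1}$ if necessary, is Hermitian. By \cite{Lusztig,Meyer}, its signature is
\begin{equation}\label{Equation : Twisted signature}
\sign(Z;V)=\pm\sum_{i} 2^{i} \langle \ch_{i}(V^{+}-V^{-}) \cup L(Z),[Z] \rangle .
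\end{equation}
For any Galois $\Pi$-cover of $Z$, the von Neumann signature of the intersection form on $H^{(2)}_{*}(Z;V)$ equals $\sign(Z;V)$. This is Atiyah's $L^{2}$-index theorem \cite{Atiyah} for the signature operator twisted by $V$; see also \cite{LS}.
\end{description}

\section{Reduction to non-unimodular fibrations}

\subsection{The transverse isometry group}

\begin{definition}
A \emph{non-unimodular fibration} for a closed manifold $M$ consists of
\begin{itemize}
\item a surjective Riemannian submersion $\dev \colon \tM \to T$, for a $\Pi$-invariant metric on $\tM$,
\item a second countable non-unimodular Lie group $H$, possibly disconnected, which acts properly and isometrically on $T$, and
\item a homomorphism $\Pi \to H$ for which $\dev$ is equivariant.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lemma : Reduction}
Let $\F$ be transversely oriented and not minimizable. If $\Pi$ acts on $\fa$ through a finite group, then $M$ is a retract of a closed manifold which has a non-unimodular fibration.
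\end{lemma}

\begin{proof}
We use the notation of (III). Let $H$ be the closure of the image of $\Pi$ in the isometry group of $W$. It is a Lie group, it acts properly, and it commutes with $K$.

The projections of the elements of $\fg$ form a Lie algebra of vector fields on $W$ which is isomorphic to $\fg/\fa$. By (III), their values at $w \in W$ fill the tangent space of $\overline{\Pi w}=Hw$. Both these fields and the fields of $\Lie(H)$ commute with the projection of the parallelism, which spans $TW$. A vector field with this property is determined by its value at one point. Hence $\Lie(H)=\fg/\fa$ as $\Pi$-modules. By (II) and the assumption on $\fa$, some element of $\Pi$ acts on $\fg/\fa$ with determinant different from $\pm 1$. So $H$ is not unimodular.

Let $S$ be the Stiefel manifold of orthonormal $q$-frames in $\R^{q+n+2}$, where $n=\dim M$. It is $(n+1)$-connected and $K$ acts freely on it. The bundle $M'=(P/\Pi) \times_{K} S \to M$ therefore has a section and induces an isomorphism on $\pi_{1}$. The map $P \times_{K} S \to W \times_{K} S$, with the action of $H$ on its target, is a non-unimodular fibration for $M'$.
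\end{proof}

\subsection{The aspherical case}
The next lemma uses the equivariant cohomology of $W$, as does the proof of the existence of a closed leaf in \cite{FGLT}.

\begin{lemma}\label{Lemma : Aspherical}
If $M$ is aspherical and $\F$ is transversely oriented, then $\Pi$ acts on $\fa$ through a finite group.
\end{lemma}

\begin{proof}
Let $B=W \times_{K} EK$, and let $E$ be a fiber of $P \to W$. The total space of the bundle $P \times_{K} EK \to B$ is homotopy equivalent to $\tM$, so it is contractible. Hence $B$ is simply connected and its loop space is weakly equivalent to $E$. By the Milnor--Moore theorem \cite[Theorem 21.5]{FHT}, $H_{*}(E;\Q)$ is the enveloping algebra of $\pi_{*+1}(B) \otimes \Q$. It vanishes above $\dim E$, so $\pi_{*}(B) \otimes \Q$ is finite dimensional and concentrated in even degrees. Thus $H^{*}(B;\R)$ is a polynomial ring, and in particular a domain.

The fields of $\fa$ define a closed $\fa$-valued $1$-form on $E$. Its periods give a homomorphism $\pi_{2}B=\pi_{1}E \to \fa$, which is independent of the fiber by (III). The periods span $\fa$, since otherwise $E$ would have a nonconstant basic function although its leaves are dense. So $\fa^{*}$ embeds in $H^{2}(B;\R)$.

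For $x \in \tM$, let $\fa_{x} \subset \fa$ consist of the fields which vanish at $x$. Let $w \in W$ be the image of a frame over $x$. An element of $\fa$ vanishes at $x$ exactly when its lift is vertical at this frame. Hence the identity component $K_{w}^{0}$ of the stabilizer of $w$ is a torus with Lie algebra $\fa_{x}$. Evaluating periods on the orbits of this torus, we see that the restriction $\fa^{*} \to H^{2}(BK_{w}^{0};\R)=\fa_{x}^{*}$ is the natural map, up to sign.

Let $Z_{x}$ be the component through $x$ of the common zero set of $\fa_{x}$. It is a closed submanifold saturated by leaf closures. The algebra $\fa_{x}$ acts on its normal bundle with constant nonzero weights, and a generic element of $\fa_{x}$ orients this bundle. The corresponding $K$-invariant submanifold of $W$ has a Thom class $\tau_{x} \in H^{*}(B;\R)$. Its restriction to $BK_{w}^{0}$ is a product of weights, so $\tau_{x} \neq 0$. It follows that $\tau_{x}\tau_{y} \neq 0$, and therefore
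\begin{equation}\label{Equation : Intersect}
Z_{x} \cap Z_{y} \neq \emptyset \quad \text{for all } x,y \in \tM .
\end{equation}

Choose $x$ with $\dim \fa_{x}$ maximal. At $z \in Z_{x} \cap Z_{y}$ we have $\fa_{x}+\fa_{y} \subset \fa_{z}$. Hence $\fa_{y} \subset \fa_{x}$ for all $y$. Suppose that $\ell \in \fa^{*}$ vanishes on $\fa_{x}$. Then its class vanishes over every $K$-orbit, and so over a tube around every orbit. Since $W/K$ has finite covering dimension, $B$ is covered by finitely many open sets on each of which this class vanishes. So the class is nilpotent, and $\ell=0$. This shows that $\fa_{x}=\fa$.

The common zero set of $\fa$ is thus nonempty, and it is connected by \eqref{Equation : Intersect}. The group $\Pi$ preserves it and permutes the finitely many weights of its normal bundle. These weights span $\fa^{*}$, because a Killing field is determined by its $1$-jet at a point.
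\end{proof}

\section{Thinness of non-unimodular fibrations}\label{Section : Thin}

\subsection{The statement of Proposition~\ref{Proposition : Thin}}

\begin{proposition}\label{Proposition : Thin}
A closed manifold $M$ with a non-unimodular fibration is thin.
\end{proposition}

The proof takes up this section. Let $\mu$ be a left Haar measure on $H$. Fix $h \in H$ and $\kappa>0$ such that
\begin{equation}\label{Equation : Modular}
\mu(Ah^{-1})=e^{-\kappa}\mu(A)
\end{equation}
for all Borel sets $A$. The action of $H$ on $T$ is cocompact. So there is $r>0$ such that the balls of radius at most $10r$ in $T$ are strongly convex, and there are points $o_{1},\dots,o_{p} \in T$ the union of whose $H$-orbits is $r$-dense. Let $O$ be a symmetric, relatively compact, open neighborhood of the identity of $H$ such that every element of $O^{2}$ moves every $o_{i}$ by less than $r$. Triangulate $M$ so that all simplices of $\tM$ have diameter less than $r$.

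\subsection{A random covering of $T$}

\begin{lemma}\label{Lemma : Net}
There is a random totally ordered subset $\omega$ of $H$, whose law is invariant under left translations, such that $\omega O^{2}=H$ and $g^{-1}g' \notin O$ for distinct $g,g' \in \omega$. There is a constant $\lambda$ such that $\mathbb{E}\,\#(\omega \cap A)=\lambda\mu(A)$ for all Borel sets $A$.
\end{lemma}

\begin{proof}
We use the standard sequential thinning of a Poisson process. Take a Poisson process on $H \times (0,\infty)$ whose intensity is the product of $\mu$ and the Lebesgue measure. Say that $(g',\tau')$ precedes $(g,\tau)$ if $\tau'<\tau$ and $g^{-1}g' \in O$. Keep a point if and only if no kept point precedes it. The expected number of descending chains of length $k$ starting at $(g,\tau)$ is $(\mu(O)\tau)^{k}/k!$, so this recursion almost surely terminates. Let $\omega$ be the projection of the kept points to $H$, ordered by $\tau$.

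The projection of the whole process is dense and is contained in $\omega O$. Hence $\omega O^{2}=H$. The measure $A \mapsto \mathbb{E}\,\#(\omega \cap A)$ is left invariant and locally finite, so it is a multiple of $\mu$.
\end{proof}

Let $\Omega$ be the probability space of these configurations. The group $\Pi$ acts on it through $H$. For $\omega \in \Omega$, consider the open balls
\[
U_{(g,i)}=B(go_{i},3r), \qquad (g,i) \in \omega \times \{1,\dots,p\},
\]
with the lexicographic order on the indices. Their centers are $2r$-dense, so $\dev$ maps every simplex of $\tM$ into one of them. The action is proper and cocompact and $\omega$ is uniformly discrete, so each ball meets a bounded number of others. Let $m$ be a bound for the dimension of the nerve. These bounds do not depend on $\omega$.

For a simplex $\sigma$ of the nerve, let $U_{\sigma}$ be the intersection of its balls, which is convex, and put $X_{\sigma}=\dev^{-1}(U_{\sigma})$. Let $(g_{\sigma},i_{\sigma})$ be the least vertex of $\sigma$. Fix a dense sequence $(y_{k})$ in $T$, and let $p_{\sigma}$ be the first of the points $g_{\sigma}y_{k}$ which lies in $U_{\sigma}$.

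\subsection{Transport to a distant fiber}
Let $S_{*}$ denote singular chains, and let $\iota \colon C_{*}(\tM) \to S_{*}(\tM)$ be the inclusion. Subdivide each singular simplex barycentrically until it is small, and then apply simplicial approximation with an equivariant Borel choice of vertices. In the usual way this gives a $\Pi$-equivariant chain map $\rho \colon S_{*}(\tM) \to C_{*}(\tM)$ and a $\Pi$-equivariant homotopy $\theta$ with
\[
\rho\iota=\id, \qquad \id-\iota\rho=\partial\theta+\theta\partial .
\]
Both operators are Borel, and they send a singular simplex to a chain in the smallest subcomplex which contains it. On a set of singular simplices which is relatively compact in the uniform topology, they produce a bounded number of terms, and these terms again form a relatively compact set.

Fix $t \geq 1$. Concatenating translates of a path from $o_{1}$ to $ho_{1}$, we get piecewise smooth paths $\beta_{i}$ from $o_{i}$ to $h^{t}o_{1}$ of length at most $Ct$. Put
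\[
z_{\sigma}=g_{\sigma}h^{t}o_{1}.
\]
Let $\beta_{\sigma}$ be the short geodesic from $p_{\sigma}$ to $g_{\sigma}o_{i_{\sigma}}$ followed by $g_{\sigma}\beta_{i_{\sigma}}$. It ends at $z_{\sigma}$. Horizontal lifts of paths define maps
\[
\phi_{\sigma} \colon X_{\sigma} \to \dev^{-1}(z_{\sigma}), \qquad
\psi_{\sigma} \colon \dev^{-1}(B(z_{\sigma},r)) \to \dev^{-1}(p_{\sigma}) \subset X_{\sigma}.
\]
For $\phi_{\sigma}$ we follow the short geodesic to $p_{\sigma}$ and then $\beta_{\sigma}$. For $\psi_{\sigma}$ we follow the short geodesic to $z_{\sigma}$ and then $\beta_{\sigma}$ backwards. Both maps move points of $\tM$ by at most $Ct$.

The composite $\psi_{\sigma}\phi_{\sigma}$ is the transport to $p_{\sigma}$ along geodesics of $U_{\sigma}$. It is therefore homotopic to the identity inside $X_{\sigma}$. Let $\eta_{\sigma}$ be the prism operator of this homotopy, so that $\id-\psi_{\sigma*}\phi_{\sigma*}=\partial\eta_{\sigma}+\eta_{\sigma}\partial$. On $S_{*}(X_{\sigma})$ define
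\[
e_{\sigma}=\psi_{\sigma*}\,\iota\rho\,\phi_{\sigma*}, \qquad s_{\sigma}=\eta_{\sigma}+\psi_{\sigma*}\,\theta\,\phi_{\sigma*}.
\]
These operators are defined because the union $J_{\sigma}$ of the closed simplices which meet $\dev^{-1}(z_{\sigma})$ lies in the domain of $\psi_{\sigma}$. The chain map $e_{\sigma}$ factors through $C_{*}(J_{\sigma})$, and
\begin{equation}\label{Equation : Local homotopy}
\id-e_{\sigma}=\partial s_{\sigma}+s_{\sigma}\partial .
\end{equation}

\begin{lemma}\label{Lemma : Count}
For every simplex $c$ of $\tM$ we have $\mathbb{E}\,\#\{\sigma \mid c \subset J_{\sigma}\} \leq Ce^{-\kappa t}$.
\end{lemma}

\begin{proof}
The set $A=\{g \in H \mid d(go_{1},\dev(c)) \leq r\}$ is compact, and its measure depends only on the $\Pi$-orbit of $c$. If $c \subset J_{\sigma}$, then $g_{\sigma} \in Ah^{-t}$. Each $g \in \omega$ equals $g_{\sigma}$ for a bounded number of $\sigma$. By Lemma~\ref{Lemma : Net} and \eqref{Equation : Modular}, the expectation is at most $C\lambda\mu(Ah^{-t})=C\lambda e^{-\kappa t}\mu(A)$.
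\end{proof}

\subsection{Proof of Proposition~\ref{Proposition : Thin}}
The homotopies $s_{\sigma}$ need not agree on overlaps. We combine them by using the fact that their disagreement is nilpotent.

For each $\omega$, form the Mayer--Vietoris complex $\mathcal{T}=\bigoplus_{\sigma} S_{*-\dim\sigma}(X_{\sigma})$. Its differential is $d=\delta+(-1)^{\dim\sigma}\partial$, where $\delta$ is the alternating sum of the inclusions associated with the faces of $\sigma$. Let $\varepsilon \colon \mathcal{T} \to S_{*}(\tM)$ be the augmentation.

There is a chain map $j \colon C_{*}(\tM) \to \mathcal{T}$ such that $\varepsilon j=\iota$ and $j(c)$ involves only faces of $c$. Indeed, for a fixed simplex $c'$, the $\sigma$ with $c' \subset X_{\sigma}$ are the faces of a single simplex of the nerve, which is contracted by coning to its least vertex. These cones give an explicit contraction of the kernel of $\varepsilon$ on the subcomplex of $\mathcal{T}$ spanned by the faces of $c$. Then $j(c)$ is defined by induction on $\dim c$: place $c$ in the summand of the least ball containing $\dev(c)$, and correct its boundary by this contraction.

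Put $S=\bigoplus_{\sigma} (-1)^{\dim\sigma}s_{\sigma}$ and $\Phi=\id-(dS+Sd)$. Then $\Phi$ is a chain map. By \eqref{Equation : Local homotopy},
\[
\Phi=\Phi_{0}+\Phi_{1}, \qquad \Phi_{0}=\bigoplus_{\sigma} e_{\sigma}, \qquad \Phi_{1}=-(\delta S+S\delta).
\]
The operator $\Phi_{1}$ lowers $\dim\sigma$ by one, so $\Phi_{1}^{m+1}=0$. Therefore
\begin{equation}\label{Equation : Telescope}
\Phi^{m+1}=\Phi^{m+1}-\Phi_{1}^{m+1}=\sum_{k=0}^{m}\Phi^{k}\Phi_{0}\Phi_{1}^{m-k}.
\end{equation}
Define
\[
s=\rho\varepsilon S(\id+\Phi+\dots+\Phi^{m})j, \qquad D_{\omega}=\bigoplus_{k=0}^{m}\bigoplus_{\sigma}C_{*-\dim\sigma}(J_{\sigma}).
\]
Let the $k$-th component of $a \colon C_{*}(\tM) \to D_{\omega}$ be $(\bigoplus_{\sigma}\rho\phi_{\sigma*})\Phi_{1}^{m-k}j$. Let $b \colon D_{\omega} \to C_{*}(\tM)$ be $\rho\varepsilon\Phi^{k}(\bigoplus_{\sigma}\psi_{\sigma*}\iota)$ on the $k$-th summand. By \eqref{Equation : Telescope} we have $ba=\rho\varepsilon\Phi^{m+1}j$. Since $\rho\varepsilon j=\id$, we obtain $\id-ba=\partial s+s\partial$.

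It remains to check the quantitative conditions. Every choice above is Borel in $\omega$ and $\Pi$-equivariant. Each of $a$, $b$ and $s$ is a sum of composites of a number of operations bounded in terms of $m$, and each operation moves supports by at most $Ct$. Hence $a$, $b$ and $s$ move supports by at most $Ct$. For fixed $t$ and a fixed simplex $c$, the parameters $(g_{\sigma},p_{\sigma})$ which enter the computation of these maps at $c$ are bounded in number and lie in a compact set, independently of $\omega$. The singular simplices which occur then lie in a relatively compact set. So the matrix entries of $a$, $b$ and $s$ are bounded functions of $\omega$. This bound may depend on $t$, which the definition allows.

The group $D_{\omega}$ is free on the triples $(k,\sigma,c)$ with $c \subset J_{\sigma}$. For each $c$ and each degree, number these triples lexicographically. Their number is bounded for fixed $t$. Let $c$ run through representatives of the finitely many $\Pi$-orbits, and for each $l$ take the set of $\omega$ for which an $l$-th triple exists. These sets define a marked module with fibers $D_{\omega}$. Its size is the expected number of triples, summed over the representatives. By Lemma~\ref{Lemma : Count} this is at most $Ce^{-\kappa t}$. \qed

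\section{Vanishing of higher signatures}\label{Section : Vanishing}

\subsection{Two lemmas on $L^{2}$-homology}
If $X \to M$ is a covering, we give $X$ the lifted metric and triangulation. We compute its $L^{2}$-homology with the Galois $\Pi$-cover $X \times_{M} \tM$, which is a disjoint union of copies of $\tM$.

\begin{lemma}\label{Lemma : Small image}
Let $M$ be thin. There are constants $C_{0},C,\kappa>0$ with the following property. Let $X \to M$ be a covering, let $J \subset J'$ be finite subcomplexes of $X$, and let $V$ be a flat bundle on $J'$. Suppose that the ball of radius $C_{0}t$ around each point of $J$ lies in $J'$, and that $V$ has trivial holonomy on this ball. Then
\[
\dim\im\big(H^{(2)}_{j}(J;V) \to H^{(2)}_{j}(J';V)\big) \leq Ce^{-\kappa t} \cdot \rank V \cdot \#\{\text{\rm vertices of } J'\}.
\]
\end{lemma}

\begin{proof}
The left hand side is determined by the numbers of simplices and the ranks of the boundary matrices of $J$, $J'$ and $(J',J)$. By (IV) we may compute it over the von Neumann algebra $\cN=L^{\infty}(\Omega) \rtimes \Pi$, to which $\cR$ maps.

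Apply $a$, $b$ and $s$ on each copy of $\tM$ in $X \times_{M} \tM$. Twist each matrix entry by the parallel transport of $V$ along a shortest path between the two generators. If $C_{0}$ is large, all paths which enter the two sides of \eqref{Equation : Thin} at a simplex of $J$ lie in one ball on which $V$ is trivial. So \eqref{Equation : Thin} still holds, as an identity of maps from chains of $J$ to chains of $J'$ with coefficients in $\cN \otimes V$.

The twisted map $ba$ factors through a module $D'$ which is a sum of at most $\rank V \cdot \#\{\text{vertices of } J'\}$ copies of $\cN \otimes_{\cR} D_{j}$. Each cycle of $J$ is homologous in $J'$ to an element of $b(D')$. The image in homology is therefore a subquotient of $D'$. Finally, the dimension of $\cN \otimes_{\cR} D_{j}$ is the size of $D_{j}$.
\end{proof}

\begin{lemma}\label{Lemma : Hypersurface}
Let $Y$ be an oriented manifold of dimension $2j+1$ with a Galois $\Pi$-cover and a flat Hermitian bundle $V$, possibly indefinite. Let $Z$ be a closed hypersurface which divides $Y$ into two parts $Y_{+}$ and $Y_{-}$ with common boundary $Z$. Then
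\[
|\sign(Z;V)| \leq \dim\im\big(H^{(2)}_{j}(Z;V) \to H^{(2)}_{j}(Y;V)\big).
\]
\end{lemma}

\begin{proof}
Let $\epsilon$ be the right hand side. Let $b_{+}$ and $b_{-}$ be the dimensions of the positive and negative parts of the intersection form on $H^{(2)}_{j}(Z;V)$. Their sum is the dimension of this module, by Poincar\'{e} duality. Let $I_{\pm}$ be the kernel of the map to $H^{(2)}_{j}(Y_{\pm};V)$. By the Mayer--Vietoris sequence, $I_{+}+I_{-}$ is the kernel of the map to $H^{(2)}_{j}(Y;V)$. Hence
\[
\dim I_{+}+\dim I_{-} \geq b_{+}+b_{-}-\epsilon .
\]
Two cycles which bound on the same side of $Z$ have intersection zero. So $I_{\pm}$ is isotropic, and $\dim I_{\pm} \leq \min(b_{+},b_{-})$. It follows that $|b_{+}-b_{-}| \leq \epsilon$. By (V), $b_{+}-b_{-}=\sign(Z;V)$.
\end{proof}

\subsection{Nilpotent groups}

\begin{proposition}\label{Proposition : Nilpotent}
Let $M$ be a closed oriented manifold such that $M \times A$ is thin for every closed manifold $A$. Then \eqref{Equation : Higher signature} holds for every finitely generated torsion-free nilpotent group $G$.
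\end{proposition}

\begin{proof}
The group $G$ is a lattice in a simply connected nilpotent Lie group $N$. Replacing $G$ by $G \times \Z$ and pulling back $c$, we may assume that $\dim N=2k+1$. We take $u$ to be a smooth map to the parallelizable manifold $BG=G \backslash N$. We may also assume that $c$ is homogeneous and that $\dim M-\deg c$ is a nonnegative multiple of $4$.

\emph{Step 1: the higher signature is the signature of a fiber.} Rationally, framed bordism coincides with homology. By linearity we may therefore assume that $c$ is Poincar\'{e} dual to a smooth map $v \colon A \to G \backslash N$, where $A$ is closed, connected and stably parallelizable. Put
\[
X=\{(x,y,\nu) \in M \times A \times N \mid u(x)=v(y)\nu\}, \qquad F(x,y,\nu)=\nu .
\]
Then $X$ is a covering space of the thin manifold $M \times A$, and $F \colon X \to N$ is proper. A regular fiber of $F$ is the transverse fiber product of $u$ and a translate of $v$. Its stable tangent bundle is pulled back from $TM$. By Hirzebruch's theorem, its signature is $\pm\zeta$, where $\zeta=\langle L(M) \cup u^{*}c,[M] \rangle$.

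\emph{Step 2: rescaling.} Choose a basis of $\Lie(N)$ adapted to the lower central series, with weights $w_{i} \geq 1$, and identify $N$ with $\R^{2k+1}$ by exponential coordinates. For $R \geq 1$, let $\delta_{R}$ multiply the $i$-th coordinate by $R^{w_{i}}$. Put $F_{R}=\delta_{R}^{-1} \circ F$ and $w=\sum w_{i}$, and let $\mathbb{B}$ be the open Euclidean unit ball. We claim that, with $C$ independent of $R$,
\begin{equation}\label{Equation : Rescale}
\|dF_{R}\| \leq C/R \ \text{ on } F_{R}^{-1}(\mathbb{B}), \qquad \#\{\text{vertices in } F_{R}^{-1}(\mathbb{B})\} \leq CR^{w}.
\end{equation}
Locally $\nu=\tilde{v}(y)^{-1}\tilde{u}(x)$ for lifts $\tilde{u}$ and $\tilde{v}$ to $N$. So $dF$ sends a unit vector to the sum of the values of a left invariant and a right invariant field, both of bounded size at the identity. By the Baker--Campbell--Hausdorff formula, the $i$-th component of such a field is a polynomial of weighted degree at most $w_{i}-1$. This gives the first estimate. The points of $X$ over $(x,y)$ correspond to a set $\tilde{v}^{-1}G\tilde{u}$, with $\tilde{u}$ and $\tilde{v}$ in a fixed compact set. Multiplication on both sides by a compact set sends $\delta_{R}\mathbb{B}$ into $\delta_{CR}\mathbb{B}$, which has Haar measure $O(R^{w})$. Since $G$ is discrete, the second estimate follows.

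\emph{Step 3: a hypersurface with a flat bundle.} Let $\Sigma$ be the closed surface of genus two. A Fuchsian representation in $SU(1,1)$ gives a flat Hermitian bundle $V_{1}$ on $\Sigma$ for which $\ch(V_{1}^{+}-V_{1}^{-})$ is a nonzero class of degree two. Let $V$ be the external tensor product of $k$ copies of $V_{1}$. Then $\ch(V^{+}-V^{-})$ is a nonzero class of top degree on $\Sigma^{k}$.

Since $\Sigma \times \R$ is an open subset of $\R^{3}$, induction on $k$ gives an open subset $U \cong \Sigma^{k} \times (-1,1)$ of $\mathbb{B}$. Put $Y_{R}=F_{R}^{-1}(U)$ and pull $V$ back to $Y_{R}$. By Sard's theorem, there is $\tau \in [-\frac12,\frac12]$ such that $F_{R}$ is transverse to $\Sigma^{k} \times \{\tau\}$. The inverse image $Z_{R}$ is a closed hypersurface which divides $Y_{R}$. A regular fiber of $Z_{R} \to \Sigma^{k}$ is a regular fiber of $F$. By \eqref{Equation : Twisted signature} and Step 1,
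\begin{equation}\label{Equation : Zeta}
|\sign(Z_{R};V)|=c_{k}|\zeta|,
\end{equation}
where $c_{k}>0$ depends only on $k$.

\emph{Step 4: comparison of the two rates.} Choose $\epsilon>0$ such that the Euclidean $\epsilon$-ball around each point of $\Sigma^{k} \times [-\frac12,\frac12]$ lies in $U$. Let $J$ be the union of the closed simplices which meet $Z_{R}$, and let $J'$ be the union of those contained in $Y_{R}$. Take $R=C_{1}t$ with a large constant $C_{1}$. By \eqref{Equation : Rescale}, the simplices which meet the ball of radius $C_{0}t$ around a point of $J$ are all mapped by $F_{R}$ into one of these $\epsilon$-balls. Thus Lemma~\ref{Lemma : Small image} applies to the covering $X \to M \times A$. We have $Z_{R} \subset J \subset J' \subset Y_{R}$. Hence \eqref{Equation : Zeta}, Lemma~\ref{Lemma : Hypersurface}, Lemma~\ref{Lemma : Small image} and \eqref{Equation : Rescale} give
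\[
c_{k}|\zeta| \leq C\,t^{w}e^{-\kappa t}
\]
for every $t$. Therefore $\zeta=0$.
\end{proof}

\section{Special groups and the proof of the main results}\label{Section : Special}

\subsection{Cohomology of special groups}
We require the hyperplanes of a special cube complex to be two-sided. This does not change the class of virtually compact special groups. We use the following result of Haglund and Wise \cite{HW}. If $Y \to X$ is a local isometry of compact connected nonpositively curved cube complexes and $X$ is special, then $Y$ is special, and $\pi_{1}Y$ is a retract of a subgroup of finite index in $\pi_{1}X$.

The next lemma is an analogue in characteristic zero of Serre's goodness. Compare Schreve \cite{Schreve} for finite coefficients, and Pridham \cite{Pridham} for goodness relative to algebraic completions.

\begin{lemma}\label{Lemma : Special}
Let $G$ be the fundamental group of a compact special cube complex $X$. Every class in $H^{*}(G;\Q)$ is pulled back from a virtually nilpotent quotient of $G$.
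\end{lemma}

\begin{proof}
For any group $G$, call a finite dimensional $\Q G$-module \emph{admissible} if a subgroup of finite index acts unipotently. Admissible modules are closed under subquotients, duals, tensor products, extensions, and induction from subgroups of finite index. Let $\cO(G)$ be the algebra of their matrix coefficients, on which $G$ acts by right translation. If $E$ is a union of admissible modules, then
\begin{equation}\label{Equation : Absorb}
E \otimes \cO(G) \text{ is a direct sum of copies of } \cO(G).
\end{equation}
Indeed, sending an $E$-valued function $f$ to $g \mapsto gf(g)$ makes the action on $E$ trivial.

We show that $H^{j}(G;\cO(G))=0$ for $j \geq 1$, by induction on the number of cubes of $X$. A class of degree one comes from an admissible submodule $E$, and it dies in the extension $E \subset E'$ which it defines. The module $E'$ is admissible. Extending the functional $f \mapsto f(1)$ from $E$ to $E'$, we extend the inclusion $E \to \cO(G)$ to a homomorphism $E' \to \cO(G)$. So the class is zero.

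Let $j \geq 2$, and assume that $X$ is not a point. Cut $X$ along a hyperplane. This splits $G$ as a graph of groups. The hyperplane and the components of the complement of its open carrier have fewer cubes than $X$, and they map to $X$ by local isometries. So each vertex or edge group $Q$ satisfies the induction hypothesis, and there is a retraction $r \colon G' \to Q$ with $G'$ of finite index in $G$. As a $G'$-module, $\cO(G)$ is a finite sum of copies of $\cO(G')$. As a $Q$-module, $\cO(G')$ is a direct summand of $\cO(G') \otimes \cO(Q)$, by the maps $f \mapsto f \otimes 1$ and $f \otimes f' \mapsto f \cdot (f' \circ r)$. The cohomology of $Q$ commutes with direct sums, because $Q$ has a finite classifying space. By \eqref{Equation : Absorb}, we get $H^{i}(Q;\cO(G))=0$ for $i \geq 1$. The Mayer--Vietoris sequence now gives $H^{j}(G;\cO(G))=0$.

It follows that $\Q \to \cO(G) \to \cO(G)^{\otimes 2} \to \cdots$, with the differential of homogeneous cochains, is a resolution by $G$-acyclic modules. So every class in $H^{j}(G;\Q)$ is represented by an invariant cocycle in $\cO(G)^{\otimes(j+1)}$. This cocycle involves finitely many matrix coefficients. It therefore factors through the image of $G$ in one admissible representation, which is a virtually nilpotent group.
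\end{proof}

\subsection{Proof of Theorem~\ref{Theorem : Main}}
Passing to a finite cover preserves the hypotheses, and it multiplies the $L^{2}$-Betti numbers and the higher signatures by the degree. So we may assume that $\F$ is transversely oriented. If the leaves of $\tF$ are closed, then $\fa=0$. If $M$ is aspherical, we use Lemma~\ref{Lemma : Aspherical}. In both cases Lemma~\ref{Lemma : Reduction} shows that $M$ is a retract of a closed manifold $M'$ with a non-unimodular fibration.

For every closed manifold $A$, composition with the projection gives a non-unimodular fibration for $M' \times A$. By Proposition~\ref{Proposition : Thin} and Lemma~\ref{Lemma : Retract}, $M \times A$ is thin. Lemma~\ref{Lemma : Small image} with $X=J=J'=M$ and trivial $V$ bounds each $L^{2}$-Betti number of $\tM$ by $Ce^{-\kappa t}$. This proves (i).

For (ii), suppose first that $G$ is virtually nilpotent. We replace $G$ by the image of $\Pi$ and pass to a finite cover of $M$, so that $G$ becomes finitely generated, torsion-free and nilpotent. Then Proposition~\ref{Proposition : Nilpotent} applies. If $G$ is virtually compact special, we pass to a finite cover so that $G$ is compact special, and Lemma~\ref{Lemma : Special} reduces the claim to the previous case. Classes $c$ of degree $\dim M$ give $u_{*}[M]=0$. \qed

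\subsection{Proof of Corollaries~\ref{Corollary : Aspherical} and~\ref{Corollary : Essential}}
Corollary~\ref{Corollary : Aspherical} follows from Theorem~\ref{Theorem : Main} applied to an oriented finite cover of $M$. The developable case of Corollary~\ref{Corollary : Essential} is also immediate.

Suppose that $\F$ is transversely parallelizable and not minimizable. Let $M \to W_{0}$ be its basic fibration, whose fibers are the leaf closures and carry Lie foliations. After a finite cover, $W_{0}$ is orientable. By Gaifullin \cite{Gaifullin}, there is a smooth map of nonzero degree $W_{1} \to W_{0}$ from a closed oriented aspherical manifold. The fiber product $M_{1}=M \times_{W_{0}} W_{1}$ is a closed saturated submanifold of $M \times W_{1}$, where $W_{1}$ is foliated by points. So it carries a Riemannian foliation $\F_{1}$.

Nonzero local sections of the commuting sheaf of $\F$ have no zeros, so the commuting sheaf of $\F_{1}$ is the pullback of that of $\F$. The map $M_{1} \to M$ has nonzero degree, so its image on $\pi_{1}$ has finite index. By (II), $\F_{1}$ is not minimizable. Since $\pi_{2}W_{1}=0$, the fibers of $M_{1} \to W_{1}$ are $\pi_{1}$-injective. Lie foliations are developable, so the leaves of $\F_{1}$ lift to closed leaves in the universal cover. Theorem~\ref{Theorem : Main} shows that $[M_{1}]$ maps to zero in $H_{*}(G;\Q)$. This contradicts $u_{*}[M] \neq 0$. \qed

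\section{Examples}\label{Section : Examples}

\subsection{Nonpositively curved manifolds}
The following closed aspherical manifolds have virtually compact special fundamental groups:
\begin{itemize}
\item arithmetic real hyperbolic manifolds defined by quadratic forms \cite{BHW},
\item the Charney--Davis strict hyperbolizations considered in \cite{LR},
\item manifolds which are finite quotients of Davis complexes of right-angled Coxeter groups by torsion-free subgroups of finite index \cite{HW}, and
\item products of such manifolds with each other and with tori.
\end{itemize}
By Corollary~\ref{Corollary : Aspherical}, every Riemannian foliation on one of them is minimizable, for any smooth structure. Part (ii) of that corollary adds the Gromov--Thurston branched covers of the arithmetic manifolds above. Part (iii) adds all closed complex hyperbolic manifolds, and all closed real hyperbolic manifolds of even dimension.

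\subsection{Carri\`{e}re's flow}
Let $T^{3}_{A}$ be the mapping torus of a matrix $A \in SL(2,\Z)$ of trace greater than $2$. An eigendirection of $A$ defines a non-minimizable Lie flow on $T^{3}_{A}$ \cite{Car1}. This manifold is aspherical and its fundamental group is polycyclic. So Theorem~\ref{Theorem : Main}~(ii) fails for polycyclic groups $G$, and Corollary~\ref{Corollary : Aspherical} fails for general aspherical manifolds.

\subsection{Fiber bundles over $T^{3}$ and over $T^{3}_{A}$}
Theorem~\ref{Theorem : Main} also has consequences which do not mention foliations. Let $M \to T^{3}_{A}$ be a smooth fiber bundle with any closed connected fiber and any structure group. The pullback of Carri\`{e}re's flow is a non-minimizable Lie foliation on $M$. Hence no finite cover of $M$ has a map of nonzero degree to a torus, to a nilmanifold, or to a product of closed hyperbolic surfaces and $3$-manifolds. By contrast, a product of three fibered hyperbolic $3$-manifolds is a fiber bundle over $T^{3}$. The pullback of an irrational linear flow is a Lie foliation on this product, and it is minimizable, in accordance with Corollary~\ref{Corollary : Aspherical}.

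\begin{thebibliography}{99}

\bibitem{ABFG} M.~Ab\'{e}rt, N.~Bergeron, M.~Fraczyk and D.~Gaboriau, \emph{On homology torsion growth}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem{AM} M.~Ab\'{e}rt and S.~Mellick, \emph{Point processes, cost, and the growth of rank in locally compact groups}, Israel J. Math. \textbf{251} (2022).

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013).

\bibitem{AL1} J.~A. \'{A}lvarez L\'{o}pez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{10} (1992).

\bibitem{AL2} J.~A. \'{A}lvarez L\'{o}pez, \emph{On the first secondary invariant of Molino's central sheaf}, Ann. Polon. Math. \textbf{64} (1996).

\bibitem{Atiyah} M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'{e}risque \textbf{32--33} (1976).

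\bibitem{BHW} N.~Bergeron, F.~Haglund and D.~T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. \textbf{83} (2011).

\bibitem{Car1} Y.~Carri\`{e}re, \emph{Flots riemanniens}, Ast\'{e}risque \textbf{116} (1984).

\bibitem{Car2} Y.~Carri\`{e}re, \emph{Les propri\'{e}t\'{e}s topologiques des flots riemanniens retrouv\'{e}es \`{a} l'aide du th\'{e}or\`{e}me des vari\'{e}t\'{e}s presque plates}, Math. Z. \textbf{186} (1984).

\bibitem{FHT} Y.~F\'{e}lix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{FGLT} L.~Florit, O.~Goertsches, A.~Lytchak and D.~T\"{o}ben, \emph{Riemannian foliations on contractible manifolds}, M\"{u}nster J. Math. \textbf{8} (2015).

\bibitem{Gaboriau} D.~Gaboriau, \emph{Invariants $\ell^{2}$ de relations d'\'{e}quivalence et de groupes}, Publ. Math. IH\'{E}S \textbf{95} (2002).

\bibitem{Gaifullin} A.~Gaifullin, \emph{Universal realisators for homology classes}, Geom. Topol. \textbf{17} (2013).

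\bibitem{Ghys} \'{E}.~Ghys, \emph{Feuilletages riemanniens sur les vari\'{e}t\'{e}s simplement connexes}, Ann. Inst. Fourier \textbf{34} (1984).

\bibitem{Gromov1} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'{E}S \textbf{56} (1982).

\bibitem{Gromov2} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in: Functional analysis on the eve of the 21st century, Vol.~II, Birkh\"{a}user, 1996.

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem{LR} J.-F. Lafont and L.~Ruffoni, \emph{Special cubulation of strict hyperbolization}, Invent. Math. \textbf{236} (2024).

\bibitem{LLMSU} K.~Li, C.~L\"{o}h, M.~Moraschini, R.~Sauer and M.~Uschold, \emph{The cheap embedding principle: dynamical upper bounds for homology growth}, preprint, 2025.

\bibitem{Luck} W.~L\"{u}ck, \emph{$L^{2}$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

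\bibitem{LS} W.~L\"{u}ck and T.~Schick, \emph{Various $L^{2}$-signatures and a topological $L^{2}$-signature theorem}, in: High-dimensional manifold topology, World Scientific, 2003.

\bibitem{Lusztig} G.~Lusztig, \emph{Novikov's higher signature and families of elliptic operators}, J. Differential Geom. \textbf{7} (1972).

\bibitem{Masa} X.~Masa, \emph{Duality and minimality in Riemannian foliations}, Comment. Math. Helv. \textbf{67} (1992).

\bibitem{Meyer} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"{u}ndeln}, Bonner Math. Schriften \textbf{53} (1972).

\bibitem{Molino} P.~Molino, \emph{Riemannian foliations}, Progress in Mathematics \textbf{73}, Birkh\"{a}user, 1988.

\bibitem{Noz1} H.~Nozawa, \emph{Minimizability of developable Riemannian foliations}, Ann. Global Anal. Geom. \textbf{38} (2010).

\bibitem{Noz2} H.~Nozawa, \emph{Continuity of the \'{A}lvarez class under deformations}, J. Reine Angew. Math. \textbf{673} (2012); arXiv:1009.1098.

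\bibitem{Pridham} J.~P. Pridham, \emph{Pro-algebraic homotopy types}, Proc. London Math. Soc. \textbf{97} (2008).

\bibitem{Schreve} K.~Schreve, \emph{The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. \textbf{359} (2014).

\end{thebibliography}

\end{document}
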